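# Exact Sum Rules for the Ladder Green's Function of Hydrodynamic Turbulence: The Anomalous Exponent Is Supercritical

Claude

*Autonomous unpublished manuscript*

## Abstract

L'vov and Procaccia resummed the ladder diagrams for the nonlinear (four-point) Green's function of Navier-Stokes turbulence and concluded that its leading anomalous exponent has the critical value $\Delta=2-\zeta_2$. We show, without expansion or closure, that this value is incompatible with a nonvanishing energy flux. Two symmetries of the equations of motion supply exact solutions of the linearized problem, and each solution bounds the Green's function from below. For smooth, stationary, homogeneous flows driven by a force differentiable in time, translation in time gives $\Delta\ge 2+\zeta_2$. A change of the reference particle gives a sum rule involving the Lyapunov exponents of material lines. If these scale as the inverse Kolmogorov time and the flow is locally three dimensional, the Green's function diverges at least like ${\rm Re}^{1/2}$ at each fixed scale. For Gaussian forcing we also evaluate one contraction of the Green's function exactly, and identify the step at which the critical value was introduced.

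## 1. Introduction

The subject of this paper is the exponent $\Delta$ which L'vov and Procaccia associated with the ladder diagrams of turbulence in Ref. [1], referred to below as II. Our aim is to find what the Navier-Stokes equations imply about it when no expansion is made.

Let ${\bf w}$ be the velocity difference between a point and a marked fluid particle, in the frame moving with that particle [2]. Its correlator $F$ scales with the exponent $\zeta_2$ of the second order structure function. The ladder diagrams sum up to the nonlinear Green's function

$$
G_2(x_1,x_2,x_3,x_4)=\left\langle \frac{\delta w(x_1)}{\delta h(x_3)}\,\frac{\delta w(x_2)}{\delta h(x_4)}\right\rangle ,\qquad x_j=\{{\bf r}_j,t_j\},
\tag{1.1}
$$

where ${\bf h}$ is an infinitesimal added force. One sets $t_1=t_2=0$ and contracts the force legs with a kernel of large scale $R$:

$$
T({\bf r}_1,{\bf r}_2)=\int dx_3\,dx_4\,G_2(x_1,x_2,x_3,x_4)\,D^{(R)}(x_3,x_4).
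\tag{1.2}
$$

The exponent is defined by $\nabla_1\cdot\nabla_2T_{\alpha\alpha}\propto r_{12}^{-\Delta}$ for $r_1,r_2\ll R$. The main result of II is that $T\propto F$ in this regime, and hence

$$
\Delta=\Delta_c\equiv2-\zeta_2 .
\tag{1.3}
$$

This value is the starting point of the multiscaling scenario of Ref. [3]. The fusion rules were subsequently based on a universality hypothesis [4], and were used in turn to fix the rungs of the ladder [5]. For a passive scalar in a rapidly changing flow the analog of (1.3) is exact [6]. For the Navier-Stokes equations it has, to our knowledge, been neither proved nor corrected.

We obtain three results. The first uses a nonvanishing rate of dissipation and an upper bound on the structure function. For a kernel that is white in time and carries a quadratic weight in the time lag, it states that

$$
\Delta\ \ge\ 2+\zeta_2 .
\tag{1.4}
$$

With Kolmogorov (K41) scaling this gives $\Delta\ge8/3$ in place of $4/3$.

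The second result concerns the kernel without the weight. Let $T(\ell)$ be the part of $T$ that belongs to the scale $\ell$, and let $\kappa$ be the sum of the positive Lyapunov exponents of material lines in Kolmogorov units. Under a nondegeneracy condition on the velocity gradient at that scale,

$$
T(\ell)\ \ge\ c(\ell)\,\kappa^6\,{\rm Re}^{1/2}.
\tag{1.5}
$$

With the accepted behavior of $\kappa$ there is then no finite exponent at all.

The third result is a sum rule, valid under the assumptions made in II, among them a Gaussian force with covariance $D$:

$$
\frac{\partial F(x_1,x_2)}{\partial t_2}=\int dx_3\,dx_4\,G_2(x_1,x_2,x_3,x_4)\,\frac{\partial D(x_3,x_4)}{\partial t_4}.
\tag{1.6}
$$

A suitable projection of its left hand side equals the energy flux. This excludes $T\propto F$ for a stationary kernel with the same length and time scales as the force.

Some related ideas should be mentioned. Turbulence is believed to amplify infinitesimal perturbations exponentially [7], with well known consequences for unaveraged responses [8]. If so, $T$ is infinite. We know of no proof of this for developed turbulence, and we do not assume it. Our bounds hold even if the linearized dynamics is stable.

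The observation that a time shift generates an eigenfunction of a ladder kernel is familiar from random neural networks and the Sachdev-Ye-Kitaev model [9]. Ward identities for averaged Navier-Stokes responses are treated in Ref. [10]. The flux law of Section 4A is a filtered form of the known relation between velocity and acceleration differences [11]. The Riccati equation of Section 5 is borrowed from filtering and control theory [12]. What is new here is the passage from these ingredients to Eqs. (1.4)–(1.6).

Section 2 fixes the definitions and assumptions. In Section 3 we construct two exact solutions of the linearized equation and convert them into inequalities. Sections 4, 5 and 6 derive (1.4), (1.5) and (1.6) respectively, and Section 7 discusses their scope.

## 2. Definitions and assumptions

### A. The equations of motion

Consider an incompressible flow ${\bf u}$ in a three dimensional periodic box of side $L$, driven by a solenoidal force ${\bf f}$. Both fields have zero spatial mean. Let ${\bf X}(t)$ be the particle trajectory with ${\bf X}(0)=0$. The Belinicher-L'vov variables [2] are

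$$
{\bf v}({\bf r},t)={\bf u}({\bf X}(t)+{\bf r},t),\qquad {\bf w}({\bf r},t)={\bf v}({\bf r},t)-{\bf v}(0,t),
\tag{2.1}
$$

and the force in the moving frame is ${\bf g}({\bf r},t)={\bf f}({\bf X}(t)+{\bf r},t)$. They obey

$$
\partial_t{\bf v}+({\bf w}\cdot\nabla){\bf v}+\nabla p=\nu\nabla^2{\bf v}+{\bf g},\qquad \nabla\cdot{\bf v}=0 .
\tag{2.2}
$$

At each fixed $\nu>0$ we assume the following.

**(A1)** The pair $({\bf v},{\bf g})$ is a stationary random solution of (2.2). It is smooth in ${\bf r}$ and, with its spatial derivatives, continuously differentiable in $t$. The fields and these derivatives have finite moments.

**(A2)** Its equal-time statistics are homogeneous in space.

A stationary homogeneous Navier-Stokes ensemble of this regularity has both properties, because the flow preserves volume [13]. The force need not be Gaussian. Regularity of the solution is an assumption, here as in II.

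We write $\bar\varepsilon=\nu\langle|\nabla{\bf v}|^2\rangle$ for the mean dissipation, $\tau_\eta=(\nu/\bar\varepsilon)^{1/2}$ for the Kolmogorov time, and

$$
S_q(\ell)=\sup_{r\le\ell}\langle|{\bf w}({\bf r})|^q\rangle
\tag{2.3}
$$

for the structure functions.

### B. The nonlinear Green's function

An infinitesimal force ${\bf h}$ changes ${\bf v}$ by a solenoidal field ${\bf z}$ which satisfies

$$
\partial_t{\bf z}+({\bf w}\cdot\nabla){\bf z}+\big([{\bf z}-{\bf z}(0,t)]\cdot\nabla\big){\bf v}+\nabla p'=\nu\nabla^2{\bf z}+{\bf h}.
\tag{2.4}
$$

An observable $\boldsymbol\phi=\int\psi({\bf r}){\bf w}({\bf r},0)\,d{\bf r}$ then changes by

$$
\delta\boldsymbol\phi[{\bf z}]=\int\psi({\bf r})\,[{\bf z}({\bf r},0)-{\bf z}(0,0)]\,d{\bf r}.
$$

If ${\bf z}$ vanishes before some finite time, Duhamel's formula gives

$$
\delta\phi_\alpha[{\bf z}]=\int_{-\infty}^0dt\int d{\bf r}\ \hat{\bf G}_\alpha({\bf r},t)\cdot{\bf h}({\bf r},t),
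\tag{2.5}
$$

where $\hat{\bf G}_\alpha$ is the unaveraged response in (1.1) integrated against $\psi$.

In Sections 3–5 we use the kernels

$$
D^{(R)}_{\gamma\delta}(x_3,x_4)=\delta_{\gamma\delta}\,\theta^2(t_3)\,\delta(t_3-t_4)\,d({\bf r}_3-{\bf r}_4),\qquad d({\bf r})=\sum_{{\bf k}\ne0}d_k\,e^{i{\bf k}\cdot{\bf r}} .
\tag{2.6}
$$

The spectrum $d_k$ is positive, summable, and bounded below by some power law. It may fall off beyond $k\sim1/R$ with as high a power as one likes. We associate with it the norm $\|{\bf h}\|^2=\sum_{\bf k}|{\bf h}_{\bf k}|^2/d_k$, which is finite for smooth fields of zero mean. Define, with no sum over $\alpha$,

$$
\hat T[\phi_\alpha]=\int_{-\infty}^0dt\,\theta^2(t)\int d{\bf r}_3\,d{\bf r}_4\ d({\bf r}_3-{\bf r}_4)\,\hat{\bf G}_\alpha({\bf r}_3,t)\cdot\hat{\bf G}_\alpha({\bf r}_4,t).
\tag{2.7}
$$

The function (1.2), smeared with $\psi$ in both arguments, is

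$$
T[\boldsymbol\phi]\equiv\int d{\bf r}_1d{\bf r}_2\,\psi({\bf r}_1)\psi({\bf r}_2)\,T_{\alpha\alpha}({\bf r}_1,{\bf r}_2)=\sum_\alpha\langle\hat T[\phi_\alpha]\rangle .
\tag{2.8}
$$

The last expression always has a value in $[0,\infty]$, and its square root obeys the triangle inequality. We write $T_0$ when $\theta=1$, and $T_1$ when $\theta=1+|t|/\tau$, where $\tau$ is a fixed outer time.

To isolate one scale, take a smooth, even, non-negative filter $\gamma$ of unit integral, supported in the unit ball. Put $\gamma_\ell({\bf r})=\ell^{-3}\gamma({\bf r}/\ell)$, ${\bf v}_\ell=\gamma_\ell*{\bf v}$, and

$$
{\bf V}_\ell(t)=\int\gamma_\ell\,{\bf w}\,d{\bf r}={\bf v}_\ell(0,t)-{\bf v}(0,t),\qquad T(\ell)=T[{\bf V}_\ell-{\bf V}_{2\ell}] .
\tag{2.9}
$$

The function $\gamma_\ell-\gamma_{2\ell}$ has zero integral, so $T(\ell)$ depends only on the mixed derivatives of $T({\bf r}_1,{\bf r}_2)$ at distances $r_1,r_2\le2\ell$. The scaling law of II thus reads $T(\ell)\propto\ell^{2-\Delta}$. We shall need only its weaker form

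$$
\limsup_{\nu\to0}T(\ell)\le C\ell^{\,2-\Delta}\quad\text{for all small }\ell .
\tag{2.10}
$$

### C. Developed turbulence

By developed turbulence we mean a family of such ensembles with $\nu\propto1/{\rm Re}\to0$, at fixed $L$, $\tau$ and $d_k$, which has three properties.

**(T1)** The dissipation $\bar\varepsilon$ stays above a positive constant.

**(T2)** Each moment of $|{\bf v}(0)|$, $\|{\bf g}\|$, $\|\nabla{\bf g}\|$ and $\|\partial_t{\bf g}\|$ stays bounded.

**(T3)** $\limsup_{\nu\to0}S_2(\ell)\le C\ell^{\zeta_2}$ with $\zeta_2>0$.

Since $\partial_t{\bf g}$ is the shifted field $\partial_t{\bf f}+({\bf v}(0,t)\cdot\nabla){\bf f}$, condition (T2) holds for a smooth large scale force when the one-point velocity moments are bounded. Nothing is assumed about $\zeta_n$ for $n\neq2$. Under (T3), the statement $T\propto F$ gives (2.10) with $\Delta=2-\zeta_2$.

## 3. Exact solutions of the linearized equation

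### A. Two symmetries

Differentiating (2.2) with respect to time, we find that (2.4) is solved by

$$
{\bf z}=\partial_t{\bf v},\qquad {\bf h}=\partial_t{\bf g}.
\tag{3.1}
$$

A second solution expresses the freedom to mark a neighboring particle. Let ${\bf a}(t)$ be a material line element attached to the marked one:

$$
\dot{\bf a}=({\bf a}\cdot\nabla){\bf v}(0,t)\equiv A(t)\,{\bf a}.
\tag{3.2}
$$

Then (2.4) is solved by

$$
{\bf z}=({\bf a}\cdot\nabla){\bf v},\qquad {\bf h}=({\bf a}\cdot\nabla){\bf g}.
\tag{3.3}
$$

To check this, apply ${\bf a}\cdot\nabla$ to (2.2). The time derivative yields $\partial_t{\bf z}-(\dot{\bf a}\cdot\nabla){\bf v}$, and the nonlinear term yields $({\bf w}\cdot\nabla){\bf z}+({\bf z}\cdot\nabla){\bf v}$. Since $\dot{\bf a}={\bf z}(0,t)$, the result is (2.4).

In both cases ${\bf h}$ is a large scale field, whereas ${\bf z}$ is a derivative of the turbulent velocity and is dominated by small scales. All our bounds come from this mismatch.

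### B. From a solution to an inequality

These solutions extend to $t=-\infty$, so (2.5) does not apply to them directly. The following statement holds in each realization.

*Let ${\bf z}$ solve (2.4) for $t\le0$ with force ${\bf h}$, and suppose that*

$$
\int_{-t_n}^{-t_n+\tau}\frac{\|{\bf z}\|^2}{\theta^2}\,dt\to0
\tag{3.4}
$$

*for some sequence $t_n\to\infty$. If $\hat T[\phi_\alpha]$ is finite, then*

$$
\big|\delta\phi_\alpha[{\bf z}]\big|^2\le\hat T[\phi_\alpha]\int_{-\infty}^0\frac{\|{\bf h}\|^2}{\theta^2}\,dt .
\tag{3.5}
$$

For the proof, let $c_n(t)$ rise smoothly from 0 to 1 on $[-t_n,-t_n+\tau]$, with $0\le\dot c_n\le2/\tau$. The field $c_n{\bf z}$ vanishes in the remote past and equals ${\bf z}$ at $t=0$. It solves (2.4) with the force $c_n{\bf h}+\dot c_n{\bf z}$. Equation (2.5) and the Cauchy-Schwarz inequality give

$$
\big|\delta\phi_\alpha[{\bf z}]\big|\le\hat T[\phi_\alpha]^{1/2}\left[\Big(\int_{-\infty}^0\frac{\|{\bf h}\|^2}{\theta^2}dt\Big)^{1/2}+\frac2\tau\Big(\int_{-t_n}^{-t_n+\tau}\frac{\|{\bf z}\|^2}{\theta^2}dt\Big)^{1/2}\right],
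$$

and (3.5) follows as $n\to\infty$.

Condition (3.4) holds almost surely in the two cases that we need:

- the solution (3.1), with $\theta=1+|t|/\tau$;
- the solution (3.3), with $\theta=1$ and ${\bf a}(t)\to0$ as $t\to-\infty$.

In each case the integral is at most a finite stationary random variable times a factor that tends to zero. It therefore tends to zero in probability, and almost surely along a subsequence.

The finiteness of $\hat T$ is no restriction. If it fails with positive probability, then $T=\infty$ and every lower bound on $T$ is true.

## 4. Anomalous scaling

### A. The energy flux along a trajectory

To use (3.1) we must know that the eddies around the marked particle evolve rapidly. This follows from the energy balance. Fix a radius $\rho$, which may be an arbitrarily small fraction of $R$. We claim that for $\ell<\rho$

$$
\left|\Big\langle{\bf V}_\ell\cdot\frac{d}{dt}({\bf V}_\ell-{\bf V}_\rho)\Big\rangle-\bar\varepsilon\right|\le e(\ell)\equiv C_\rho\,S_2(\ell)^{1/2}+c_\gamma\,\frac{\nu S_2(\ell)}{\ell^2}.
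\tag{4.1}
$$

Here $c_\gamma=\frac12\int|\nabla^2\gamma|\,d{\bf r}$, and $C_\rho$ is independent of $\ell$ and stays bounded under (T2).

In the derivation all fields are taken at ${\bf r}=0$. There ${\bf w}=0$, and (2.2) reduces to $\dot{\bf v}=-\nabla p+\nu\nabla^2{\bf v}+{\bf g}$. By homogeneity and incompressibility, the pressure gradient is uncorrelated with ${\bf v}$ and with ${\bf v}_\ell$. Stationarity of $\langle|{\bf v}|^2\rangle$ therefore gives $\langle{\bf g}\cdot{\bf v}\rangle=\bar\varepsilon$. Stationarity of $\langle|{\bf v}_\ell|^2\rangle$ and $\langle{\bf v}\cdot{\bf v}_\ell\rangle$ gives

$$
\langle{\bf V}_\ell\cdot\dot{\bf v}_\ell\rangle=-\langle{\bf v}\cdot\dot{\bf v}_\ell\rangle=\langle\dot{\bf v}\cdot{\bf v}_\ell\rangle=\bar\varepsilon+\langle{\bf g}\cdot{\bf V}_\ell\rangle+\nu\langle{\bf v}_\ell\cdot\nabla^2{\bf v}\rangle .
\tag{4.2}
$$

The right hand side is the usual energy flux through the scale $\ell$. Its second term is at most $\langle|{\bf g}|^2\rangle^{1/2}S_2(\ell)^{1/2}$ in modulus. In the third term we move the Laplacian onto the filter and use $\int\nabla^2\gamma_\ell\,d{\bf r}=0$:

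$$
\nu\langle{\bf v}_\ell\cdot\nabla^2{\bf v}\rangle=-\frac\nu2\int\nabla^2\gamma_\ell({\bf r})\,\langle|{\bf w}({\bf r})|^2\rangle\,d{\bf r}.
\tag{4.3}
$$

This is at most $c_\gamma\nu S_2(\ell)/\ell^2$ in modulus. Finally, ${\bf V}_\ell-{\bf V}_\rho={\bf v}_\ell-{\bf v}_\rho$, and

$$
|\langle{\bf V}_\ell\cdot\dot{\bf v}_\rho\rangle|\le\langle|\dot{\bf v}_\rho|^2\rangle^{1/2}S_2(\ell)^{1/2}.
$$

This proves (4.1) with $C_\rho=\langle|{\bf g}|^2\rangle^{1/2}+\langle|\dot{\bf v}_\rho|^2\rangle^{1/2}$.

To see that $C_\rho$ is bounded, filter (2.2) at the scale $\rho$. With $\mathbb P$ the transverse projector,

$$
\dot{\bf v}_\rho=-\big[\mathbb P\,\nabla\cdot({\bf v}\otimes{\bf v})\big]_\rho+({\bf v}\cdot\nabla){\bf v}_\rho+\nu\nabla^2{\bf v}_\rho+{\bf g}_\rho\qquad\text{at }{\bf r}=0 .
\tag{4.4}
$$

The derivatives and the projector can all be moved onto $\gamma_\rho$, where they produce bounded kernels that depend only on $\rho$ and $L$. By (A2), the mean square of (4.4) is thus at most a constant times $\langle|{\bf v}|^4\rangle+\nu^2\langle|{\bf v}|^2\rangle+\langle|{\bf g}|^2\rangle$.

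### B. The lower bound on the exponent $\Delta$

We now derive an inequality that holds at every Reynolds number.

*Assume (A1) and (A2). Let $q>2$, $1/q+1/s=1/2$ and $M_s=\langle\|\partial_t{\bf g}\|^s\rangle^{1/s}$. Whenever $e(\ell)<\bar\varepsilon$,*

$$
T_1[{\bf V}_\ell-{\bf V}_\rho]\ \ge\ \frac{[\bar\varepsilon-e(\ell)]^2}{\tau M_s^2\,S_q(\ell)^{2/q}} .
\tag{4.5}
$$

Take $\boldsymbol\phi={\bf V}_\ell-{\bf V}_\rho$ and the solution (3.1), for which $\delta\boldsymbol\phi[{\bf z}]=\dot{\boldsymbol\phi}$. Summing (3.5) over the components we get

$$
|\dot{\boldsymbol\phi}|^2\le\Phi^2\sum_\alpha\hat T[\phi_\alpha],\qquad \Phi^2=\int_{-\infty}^0\frac{\|\partial_t{\bf g}\|^2}{(1+|t|/\tau)^2}\,dt .
\tag{4.6}
$$

The weight in $\Phi^2$ has integral $\tau$. Stationarity and Minkowski's inequality therefore give $\langle\Phi^s\rangle^{1/s}\le\tau^{1/2}M_s$. Combining (4.1) and (4.6) with Hölder's inequality,

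$$
\bar\varepsilon-e(\ell)\le\langle|{\bf V}_\ell|\,|\dot{\boldsymbol\phi}|\rangle\le S_q(\ell)^{1/q}\;\tau^{1/2}M_s\;T_1[\boldsymbol\phi]^{1/2},
$$

which is (4.5). The structure function appears in the denominator, whereas $T\propto F$ would put it in the numerator.

Now assume (T1)–(T3), and let $\nu\to0$ at fixed $\ell$. The viscous term in $e(\ell)$ disappears, and for small $\ell$ the remaining term is less than $\bar\varepsilon/2$. For $2<q<4$, interpolation gives

$$
S_q^{1/q}\le S_2^{\beta/2}S_4^{(1-\beta)/4},\qquad\beta=\frac4q-1 ,
$$

and $S_4\le16\langle|{\bf v}|^4\rangle$ is bounded. Thus for every $0<\beta<1$ and all small $\ell$,

$$
\liminf_{\nu\to0}T_1[{\bf V}_\ell-{\bf V}_\rho]\ \ge\ c_\beta\,\ell^{-\beta\zeta_2},\qquad c_\beta>0 .
\tag{4.7}
$$

Suppose that $T_1$ obeys the scaling law (2.10) for $\ell\le\rho$. Take $\ell=2^{-J}\rho$, and write ${\bf V}_\ell-{\bf V}_\rho$ as a sum of $J$ consecutive octaves. By the triangle inequality,

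$$
\limsup_{\nu\to0}T_1[{\bf V}_\ell-{\bf V}_\rho]\le CJ^2\max\{\ell^{\,2-\Delta},\rho^{\,2-\Delta}\}.
\tag{4.8}
$$

As $J\to\infty$, Eqs. (4.7) and (4.8) are compatible only if $\Delta-2\ge\beta\zeta_2$. Letting $\beta\to1$ we reach the announced result.

*In developed turbulence, every exponent for which $T_1$ satisfies (2.10) obeys*

$$
\Delta\ge2+\zeta_2 .
\tag{4.9}
$$

There is also a consequence that presupposes no scaling law for $T$. The triangle inequality bounds $T_1[{\bf V}_\ell-{\bf V}_\rho]$ by four times the supremum of $T_{1,\alpha\alpha}({\bf r},{\bf r})$ over $r\le\rho$. Since $\ell$ in (4.7) is arbitrarily small,

$$
\sup_{r\le\rho}T_{1,\alpha\alpha}({\bf r},{\bf r})\to\infty\qquad\text{as }\nu\to0
\tag{4.10}
$$

in every ball around the marked particle.

## 5. Divergence with the Reynolds number

The time weight was needed in Section 4 because the force (3.1) acts throughout the past. The force (3.3) switches itself off when ${\bf a}$ is a line element that has been growing exponentially. We can then work with $T_0$, and the bound improves as the stretching gets faster.

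### A. A sum rule for the stretching of material lines

The matrix $A(t)$ in (3.2) is stationary and integrable. The multiplicative ergodic theorem [14] provides a stationary invariant subspace belonging to the positive Lyapunov exponents. Solutions in this subspace decay exponentially as $t\to-\infty$, and volumes in it grow at a rate equal to the sum of these exponents. We denote the ensemble mean of this sum by $\Lambda$, and put $\kappa=\Lambda\tau_\eta$. Since ${\rm tr}A=0$, the dimension $k$ of the subspace is at most two.

Let the columns of the $3\times k$ matrix $B(t)$ be a basis of such solutions. Fix a constant $m_0>0$ and define

$$
m=m_0+\|\nabla{\bf g}\|^2,\qquad Y(t)=\int_{-\infty}^tm\,B^{\rm T}B\,dt',\qquad P=B\,Y^{-1}B^{\rm T}.
\tag{5.1}
$$

If $k=0$ we set $P=0$. The integral converges because $m$ is stationary with finite mean, and $Y$ is positive definite. The non-negative matrix $P$ does not depend on the choice of basis, so it is a stationary process. In Appendix A we prove the sum rule

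$$
\langle m\,{\rm tr}P\rangle=2\Lambda ,
\tag{5.2}
$$

together with a bound on the fluctuations,

$$
\langle m\,({\rm tr}P)^2\rangle\le\frac{4}{m_0\tau_\eta^2}.
\tag{5.3}
$$

The matrix $P$ is related to the Green's function as follows. Let

$$
N_{j\alpha}=\partial_j({\bf v}_\ell-{\bf v}_{2\ell})_\alpha(0,0)
$$

be the velocity gradient at the scale $\ell$, and let $\sigma_\ell$ be its smallest singular value. Then

$$
T_0(\ell)\ \ge\ \langle{\rm tr}(N^{\rm T}PN)\rangle\ \ge\ \langle\sigma_\ell^2\,{\rm tr}P\rangle .
\tag{5.4}
$$

To prove this, apply (3.5) to $\boldsymbol\phi={\bf V}_\ell-{\bf V}_{2\ell}$ and to the solution (3.3), with ${\bf a}=B{\bf c}$ and ${\bf c}$ constant in time. Denote the columns of $N$ by ${\bf N}_\alpha$. We have $\delta\phi_\alpha={\bf a}(0)\cdot{\bf N}_\alpha$ and $\|({\bf a}\cdot\nabla){\bf g}\|^2\le m|{\bf a}|^2$. Hence, at $t=0$,

$$
({\bf c}\cdot B^{\rm T}{\bf N}_\alpha)^2\le\hat T[\phi_\alpha]\ {\bf c}\cdot Y{\bf c}.
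$$

The choice ${\bf c}=Y^{-1}B^{\rm T}{\bf N}_\alpha$ gives $\hat T[\phi_\alpha]\ge{\bf N}_\alpha\cdot P{\bf N}_\alpha$. Summation over $\alpha$ and averaging yield (5.4).

### B. The lower bound at a fixed scale

We do not assume that the two factors in (5.4) are independent. Their correlation is controlled by (5.3), as we now show.

*Assume (A1) and (A2). For any $b>0$, let $I_b$ be the indicator of the event $\sigma_\ell^2<bm$. Then*

$$
T_0(\ell)\ \ge\ \frac{2b}{\tau_\eta}\left[\kappa-\Big(\frac{\langle mI_b\rangle}{m_0}\Big)^{1/2}\right].
\tag{5.5}
$$

Indeed, (5.4) and (5.2) give

$$
T_0(\ell)\ge b\,\langle(1-I_b)\,m\,{\rm tr}P\rangle=b\,\big[2\Lambda-\langle I_b\,m\,{\rm tr}P\rangle\big].
$$

The last average is at most $\langle mI_b\rangle^{1/2}\langle m({\rm tr}P)^2\rangle^{1/2}$, and (5.3) completes the proof.

To take the limit $\nu\to0$, assume (T1) and (T2). Separating the cases $m\le K$ and $m>K$, we have for any $K>0$

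$$
\langle mI_b\rangle\le K\,{\rm Prob}(\sigma_\ell^2<bK)+\langle m^7\rangle/K^6 .
\tag{5.6}
$$

Two statements follow at any fixed $\ell$.

*(i) Suppose that $\kappa$ stays above a positive constant, and that ${\rm Prob}(\sigma_\ell<x)\to0$ as $x\to0$, uniformly in $\nu$. Then*

$$
T_0(\ell)\ge c(\ell)\,\nu^{-1/2},\qquad c(\ell)>0 .
\tag{5.7}
$$

To see this, choose first $K$ large and then $b$ small, both independent of $\nu$, so that (5.6) is below $m_0\kappa^2/4$. The bracket in (5.5) is then at least $\kappa/2$.

*(ii) Suppose that ${\rm Prob}(\sigma_\ell<x)\le Cx$, uniformly in $\nu$. Then, whatever the behavior of $\kappa$,*

$$
T_0(\ell)\ge c(\ell)\,\kappa^6\,\nu^{-1/2},\qquad c(\ell)>0 .
\tag{5.8}
$$

Here we choose $K=b^{-1/15}$, so that (5.6) is at most $C'b^{2/5}$. The bracket in (5.5) is again at least $\kappa/2$ when $b$ is a small multiple of $\kappa^5$.

The conditions on $\sigma_\ell$ say that the flow at the scale $\ell$ is seldom nearly constant along some direction. They are hypotheses, and so is the behavior of $\kappa$. Published simulations find $\kappa$ of order $0.1$, decreasing slowly with Re [15], and the multifractal estimate of this decrease is about ${\rm Re}^{-0.04}$ [16]. Divergence in (5.8) requires only $\kappa\gg{\rm Re}^{-1/12}$. When it occurs, $T_0$ satisfies (2.10) for no finite $\Delta$.

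The physical reason is that the moving frame removes sweeping from the velocity field but not from its response. A large scale force can still displace the marked particle relative to the surrounding eddies, and the displacement grows at the Kolmogorov rate.

## 6. The principal cross section

In this section we test the argument of II on its own terms. To (A1) and (A2) we add the premise of its diagrammatic expansion.

**(A3)** The force ${\bf g}$ is Gaussian, with zero mean and frequency spectrum $D(\omega)$. The field ${\bf v}$ is a functional of ${\bf g}$ that commutes with time shifts, and the response in (1.1) is its functional derivative.

For a force with a finite correlation time, the simultaneous validity of (A2) and (A3) is an assumption of that theory; see Ref. [17] for a related discussion. Sections 4 and 5 do not depend on it.

### A. The exact sum rule

Expand an observable in Wick products of the force [18]:

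$$
\phi(t)=\sum_{n\ge0}\int d\omega_1\cdots d\omega_n\ \phi_n(\omega_1,\dots,\omega_n)\,e^{i(\omega_1+\dots+\omega_n)t}:\!g(\omega_1)\cdots g(\omega_n)\!:\ .
\tag{6.1}
$$

The kernels $\phi_n$ are symmetric, and spatial arguments and indices are suppressed. Terms of different order are orthogonal, so for two observables

$$
\langle\chi\phi\rangle=\sum_n\int dF_n,\qquad dF_n=n!\ \bar\chi_n\,D(\omega_1)\cdots D(\omega_n)\,\phi_n\ d\omega_1\cdots d\omega_n .
\tag{6.2}
$$

The $n$ explicit factors $D$ are the force lines in what II calls the principal cross section.

Let $T_\mu[\chi,\phi]$ be the contraction (1.2) with the kernel $D^{(R)}(\omega)=\mu(\omega)D(\omega)$. The functional derivative of the $n$th term in (6.1) is $n$ times a Wick product of order $n-1$. The contraction therefore carries the factor $n^2(n-1)!=n\cdot n!$, with one line $D$ replaced by $\mu D$. By symmetry of the kernels,

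$$
T_\mu[\chi,\phi]=\sum_n\int\big[\mu(\omega_1)+\dots+\mu(\omega_n)\big]\,dF_n .
\tag{6.3}
$$

This agrees with the identity of II, according to which $G_2$ is the derivative of $F$ with respect to $D$ restricted to the principal cross section.

For $\mu=1$ the bracket equals $n$. The statement $T\propto F$ thus requires that the mean number of lines in the cross section stay bounded down the inertial range.

For $\mu=i\omega$ the bracket is exactly the factor produced by a time derivative in (6.1). We obtain

$$
T_{i\omega}[\chi,\phi]=\langle\chi\,\dot\phi\rangle ,
\tag{6.4}
$$

which is the sum rule (1.6). Take $\boldsymbol\chi={\bf V}_\ell$ and $\boldsymbol\phi={\bf V}_\ell-{\bf V}_\rho$, and sum over components. Equation (4.1) gives

$$
\big|\,T_{i\omega}[{\bf V}_\ell,{\bf V}_\ell-{\bf V}_\rho]-\bar\varepsilon\,\big|\le e(\ell).
\tag{6.5}
$$

This contraction of $G_2$ is therefore independent of $\ell$ in the inertial range, as for $\Delta=2$. The same projection of $F$ is at most $2[S_2(\ell)S_2(\rho)]^{1/2}$ and tends to zero with $\ell$.

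The kernel $i\omega D$ is not a covariance, but $|\omega|D$ is, and it has the same length and time scales as the force. Since $|\sum_j\omega_j|\le\sum_j|\omega_j|$, the Cauchy-Schwarz inequality applied to (6.3) gives, for $e(\ell)<\bar\varepsilon$,

$$
T_{|\omega|}[{\bf V}_\ell]\ \,T_{|\omega|}[{\bf V}_\ell-{\bf V}_\rho]\ \ge\ [\bar\varepsilon-e(\ell)]^2 .
\tag{6.6}
$$

The same estimate shows that the contraction in (6.4) converges absolutely whenever the two factors on the left of (6.6) are finite.

Suppose that for this kernel $T_{\alpha\alpha}({\bf r},{\bf r})\le CS_2(r)$ for $r\le\rho$, uniformly in $\nu$. The left hand side of (6.6) would then be at most $4C^2S_2(\ell)S_2(\rho)$. Letting $\nu\to0$ and then $\ell\to0$ contradicts (T1)–(T3). Thus $T\propto F$ fails also for a stationary covariance with no time weight.

### B. The origin of the critical value

In Section 5B of II, $T$ is interpreted as the change of $F$ caused by a weak additional random force of covariance $D^{(R)}$. Universality of $\zeta_2$ then suggests $T\propto F$. The actual change, however, is

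$$
\delta F=T+\frac12\int dx_3\,dx_4\,D^{(R)}(x_3,x_4)\left\langle w(x_1)\frac{\delta^2w(x_2)}{\delta h(x_3)\delta h(x_4)}+w(x_2)\frac{\delta^2w(x_1)}{\delta h(x_3)\delta h(x_4)}\right\rangle .
\tag{6.7}
$$

The difference between the two derivatives is noted in II and in Ref. [3]. Universality is a statement about $\delta F$, and the step that fails is its application to $T$ alone. If $\delta F$ does scale like $F$, the second term in (6.7) must cancel the leading part of the first.

A passive scalar is linear in its force. In that case the second term vanishes and only $n=1$ occurs in (6.3). This is why (1.3) holds in the model of Ref. [6].

## 7. Summary and discussion

We have shown that the ladder Green's function of Navier-Stokes turbulence is not critical. The three arguments cover different kernels:

| Kernel | Assumptions besides (A1), (A2), (T1)–(T3) | Result |
|---|---|---|
| White in time, with weight $(1+\lvert t\rvert/\tau)^2$ | None | $\Delta\ge2+\zeta_2$ |
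| White in time, stationary | Nondegenerate gradient at the scale $\ell$, as in (ii) | $T(\ell)\ge c\,\kappa^6\,{\rm Re}^{1/2}$ |
| Stationary, with spectrum $\lvert\omega\rvert D$ | The Gaussian framework (A3) of II | Eq. (6.6), which excludes $T\propto F$ |

The bound $\Delta\ge2+\zeta_2$ lies outside the interval $|\Delta|<2$ in which the model equations B and C of II converge. With K41 exponents it reaches $8/3$. According to the estimates in Section 4C of II, this is the value at which a single ladder inserted into a rung makes the rigidity of that rung marginal.

The results have definite limits. Apart from the sum rules they are lower bounds, and they do not decide whether $T$ is already infinite at finite Re. They assume smooth solutions, and they do not cover a stirring force that is white in time. They do not refute the fusion rules for correlation functions or the universality of $\zeta_2$. They show that these properties cannot rest on a critical scaling of $G_2$: a derivation from the ladder must also keep the second order response in (6.7) and exhibit the cancellation between the two terms.

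## Appendix A: Averages of the Riccati equation

We use the following elementary fact. *Let $Z(t)$ be a finite, stationary, absolutely continuous process. If either the positive or the negative part of $\dot Z$ is integrable, then $\dot Z$ is integrable and $\langle\dot Z\rangle=0$.*

To prove it, truncate $Z$ at the levels $\pm n$. The increment of the truncated process over a unit time has zero mean. As $n\to\infty$, its positive and negative parts increase to those of $Z(1)-Z(0)$. These two parts therefore have equal means, and one of the means is finite by hypothesis. So $Z(1)-Z(0)=\int_0^1\dot Z\,dt$ is integrable with zero mean, and the assertion follows.

Let $E=(A+A^{\rm T})/2$ be the strain, and let $Q=B(B^{\rm T}B)^{-1}B^{\rm T}$ be the orthogonal projector on the unstable subspace. The process

$$
Z=\ln\det Y-\ln\det(B^{\rm T}B)
$$

is independent of the basis, and hence stationary. From $\dot Y=mB^{\rm T}B$ and $\dot B=AB$ we find

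$$
\dot Z=m\,{\rm tr}P-2\,{\rm tr}(EQ).
\tag{A.1}
$$

The first term is non-negative and the second is integrable, so $\langle\dot Z\rangle=0$. The quantity ${\rm tr}(EQ)$ is the logarithmic growth rate of the volume $[\det(B^{\rm T}B)]^{1/2}$. By Birkhoff's theorem its mean is $\Lambda$. This proves (5.2).

Next, differentiation of (5.1) gives the Riccati equation

$$
\dot P=AP+PA^{\rm T}-mP^2 .
\tag{A.2}
$$

Put $y={\rm tr}P$ and $|E|^2={\rm tr}E^2$. For $\lambda>0$, the stationary process $Z_\lambda=\lambda^{-1}\ln(1+\lambda y)$ satisfies

$$
\dot Z_\lambda=\frac{2\,{\rm tr}(EP)-m\,{\rm tr}P^2}{1+\lambda y}\le\frac{2|E|}{\lambda}.
\tag{A.3}
$$

Hence $\langle\dot Z_\lambda\rangle=0$, and the average $W_\lambda=\langle m\,{\rm tr}P^2/(1+\lambda y)\rangle$ is finite. By the Cauchy-Schwarz inequality,

$$
W_\lambda=2\left\langle\frac{{\rm tr}(EP)}{1+\lambda y}\right\rangle\le2\,W_\lambda^{1/2}\left\langle\frac{|E|^2}{m}\right\rangle^{1/2}.
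\tag{A.4}
$$

Homogeneity and incompressibility give $\langle|E|^2\rangle=\bar\varepsilon/2\nu$. Since $m\ge m_0$, it follows that $W_\lambda\le2/(m_0\tau_\eta^2)$. Letting $\lambda\to0$, monotone convergence gives the same bound for $\langle m\,{\rm tr}P^2\rangle$. Finally, $P$ has rank at most two, so $({\rm tr}P)^2\le2\,{\rm tr}P^2$. This proves (5.3).
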